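\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sep}{\mathrm{sep}}

\begin{document}

\begin{center}
{\Large\textbf{Motivic equivalence and the square of a flag variety}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

{\small \textsc{Abstract.} We give a short proof of De Clercq's theorem that the
higher Tits $p$-indices characterize motivic equivalence modulo $p$ of semisimple
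groups. The Bruhat decomposition of $X\times X$ shows that the motive of a
projective homogeneous variety $X$ satisfies a quadratic equation, whose
coefficients are known by induction. The Krull--Schmidt theorem shows that two
$p$-equivalent solutions of this equation have the same motive. The proof uses
neither upper motives nor Tate traces, and the groups need not be $p$-inner.}

\vspace{1cm}

Throughout, $F$ is a field and $p$ is a prime. Motives over a field $k$ are the
objects of the category $\CM(k;\Fp)$ of Chow motives modulo $p$, with the
covariant conventions of \cite{EKM}. We write $M(X)$ for the motive of $X$ and
$[i]$ for the Tate shifts. For $L/k$ finite and separable, regarding an
$L$-variety as a $k$-variety defines the corestriction functor
$\cores_{L/k}\colon\CM(L;\Fp)\to\CM(k;\Fp)$ (see \cite[\S3]{outer}).

Let $G$ and $G'$ be semisimple groups over $F$ which are \emph{$\ast$-equivalent}:
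their Dynkin diagrams are identified with a single diagram $\Delta$, compatibly
with the $\ast$-action of $\Gal(F_{\sep}/F)$. For $\Theta\subset\Delta$, let
$F_\Theta\subset F_{\sep}$ be the fixed field of the stabilizer of $\Theta$. The
parabolic subgroups of $G$ of type $\Theta$ form a smooth, projective,
geometrically connected $F_\Theta$-variety $X_{\Theta,G}$. Types are labelled so
that the Levi subgroups have diagram $\Delta\setminus\Theta$.

\begin{df}\label{def}
The groups $G$ and $G'$ are \emph{motivic equivalent modulo $p$} if
$M(X_{\Theta,G})\simeq M(X_{\Theta,G'})$ in $\CM(F_\Theta;\Fp)$ for every
$\Theta\subset\Delta$.
\end{df}

Our aim is to prove the two criteria which De Clercq gave for $p$-inner groups in
\cite[Theorems 2.2 and 3.3]{DC} (see also \cite{DC2}). They are Theorems
\ref{general} and \ref{tits} below.

One point of convention arises for groups of outer type. The definition in
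\cite{DC} compares the \emph{standard motives}
$\cores_{F_\Theta/F}M(X_{\Theta,G})$. The isomorphisms we obtain over $F_\Theta$
corestrict to isomorphisms of standard motives, so our criteria imply motivic
equivalence in that sense as well. For the converse, which is the easy direction,
one must stay over $F_\Theta$: we show in Section \ref{weil} that the standard
motives do not determine the higher Tits $p$-indices. For groups of inner type,
$F_\Theta=F$ and the two definitions are the same.

\section{Upper equivalence and quadratic equations}

Let $X$ and $Y$ be projective homogeneous varieties over a field $k$. The group
$\Hom(M(X),\Fp)$ has order $p$ and is generated by the morphism $\varepsilon_X$
induced by $X\to\Spec k$. The multiplicity of $\alpha\colon M(Y)\to M(X)$ is
given by
\[
\varepsilon_X\circ\alpha=\mult(\alpha)\,\varepsilon_Y .
\]
One says that $Y$ \emph{dominates} $X$ if some such $\alpha$ has multiplicity
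$1$, and that $X$ and $Y$ are \emph{$p$-equivalent} if each dominates the other.

\begin{df}
The groups $G$ and $G'$ are \emph{upper-equivalent} if the $F_\Theta$-varieties
$X_{\Theta,G}$ and $X_{\Theta,G'}$ are $p$-equivalent for every
$\Theta\subset\Delta$.
\end{df}

Here too the comparison is made over $F_\Theta$. This is the form in which the
hypothesis is used in the last step of the proof of \cite[Theorem 2.2]{DC}. We
make no claim when only the corestrictions are assumed to be $p$-equivalent.

A $k$-variety is \emph{quasi-homogeneous} if each of its connected components is
a projective homogeneous variety, under some semisimple group, over a finite
separable extension of $k$. Let $\mathcal C$ be the category of direct summands
of motives of such varieties. It is stable under direct sums, tensor products and
nonnegative shifts, and its objects become finite sums of Tate motives $\Fp[i]$
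over $k_{\sep}$. Like the earlier proofs, ours relies on two standard
consequences of Rost nilpotence (\cite{CGM}, \cite{CM}; in this generality,
\cite[Theorem 2.1 and Corollary 2.2]{outer}):
\begin{enumerate}
\item a nonzero object of $\mathcal C$ remains nonzero over $k_{\sep}$;
\item (Krull--Schmidt) every object of $\mathcal C$ is a finite direct sum of
indecomposable objects, which are unique up to order and isomorphism.
\end{enumerate}
By (2), the Grothendieck ring of $(\mathcal C,\oplus,\otimes)$ is additively free
on the classes of the indecomposable objects, and two objects with the same class
are isomorphic.

As in \cite{DQ}, the \emph{hook} $h(M)$ of $M\in\mathcal C$ is the least $i$ such
that $\Fp[i]$ is a summand of $M_{k_{\sep}}$, with $h(0)=\infty$. By (1), it is
finite if $M\neq0$. Clearly
\[
h(M\oplus N)=\min\{h(M),h(N)\},\qquad h(M\otimes N)=h(M)+h(N).
\]

\begin{lem}\label{triangular}
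If $Y$ dominates $X$ and $U$ is a nonzero summand of $M(Y)$, then
\[
U\otimes M(X)\simeq U\oplus N\quad\text{with}\quad h(N)>h(U).
\]
\end{lem}

\begin{proof}
Choose $j\colon U\to M(Y)$ and $r\colon M(Y)\to U$ with $r\circ j=\id_U$, and
$\alpha\colon M(Y)\to M(X)$ of multiplicity $1$. Let
$\delta\colon M(Y)\to M(Y)\otimes M(Y)$ be induced by the diagonal. Then
\[
(\id_U\otimes\varepsilon_X)\circ(r\otimes\alpha)\circ\delta\circ j
=(r\otimes\varepsilon_Y)\circ\delta\circ j=r\circ j=\id_U ,
\]
so $U\otimes M(X)\simeq U\oplus N$ for some $N\in\mathcal C$. As $X$ is
geometrically connected, $M(X)_{k_{\sep}}\simeq\Fp\oplus T$, where $T$ is a sum
of motives $\Fp[i]$ with $i>0$. Hence
$N_{k_{\sep}}\simeq U_{k_{\sep}}\otimes T$, and $h(N)>h(U)$.
\end{proof}

The next statement is the main point of this note.

\begin{prop}\label{roots}
Let $X$ and $Y$ be $p$-equivalent projective homogeneous $k$-varieties, and let
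$A,B\in\mathcal C$ with $h(A)>0$. If $M(X)$ and $M(Y)$ are both solutions $M$ of
\begin{equation}\label{quadratic}
M\otimes M\simeq M\oplus(A\otimes M)\oplus B,
\end{equation}
then $M(X)\simeq M(Y)$.
\end{prop}

\begin{proof}
Let $x,y,a$ be the classes of $M(X),M(Y),A$ in the Grothendieck ring, and put
$d=x-y$. Subtracting the two equations gives $d\,(x+y-1-a)=0$, that is,
\begin{equation}\label{difference}
d=d\,a-d\,(x-1)-d\,(y-1).
\end{equation}
Suppose that $d\neq0$. Write $d=\sum n_i[U_i]$, where the $n_i$ are nonzero
integers, the $U_i$ are indecomposable and pairwise non-isomorphic, and $U_1$ has
the least hook. Each $U_i$ is a summand of $M(X)$ or of $M(Y)$, and each of the
varieties $X$, $Y$ dominates both of them. By Lemma \ref{triangular} and the
hypothesis on $A$, the elements
\[
[U_i]\,a,\qquad [U_i]\,(x-1),\qquad [U_i]\,(y-1)
\]
are classes of motives of hook strictly greater than $h(U_1)$. No such motive has
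$U_1$ as a summand. The coefficient of $[U_1]$ in \eqref{difference} is therefore
$n_1$ on the left and $0$ on the right, a contradiction.
\end{proof}

\section{The general criterion}

We now produce the equation \eqref{quadratic}. It comes from the decomposition of
a product of two projective homogeneous varieties, due to Chernousov and
Merkurjev \cite{CM} (see also \cite[\S6]{GPS}), whose proof we recall.

View $\Delta$ as a set of simple roots, with Weyl group $W$ and length function
$\ell$. Fix $\Theta\subset\Delta$, and put $k=F_\Theta$ and
$I=\Delta\setminus\Theta$. Let $D$ be the set of minimal length representatives
of the double cosets $W_I\backslash W/W_I$. The group $\Gamma=\Gal(F_{\sep}/k)$
permutes $D$ through the $\ast$-action. For $w\in D$, let $k_w$ be the fixed
field of the stabilizer of $w$ in $\Gamma$, and put
\[
\Theta_w=\Delta\setminus\bigl(I\cap w(I)\bigr).
\]
Then $\Theta_w\supset\Theta$ and $k_w\supset F_{\Theta_w}$. These data depend only
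on $\Theta$ and on the diagram with its $\ast$-action, so they are the same for
$G$ and $G'$.

\begin{lem}[Chernousov--Merkurjev]\label{square}
For $X=X_{\Theta,G}$, there is an isomorphism in $\CM(k;\Fp)$
\[
M(X)\otimes M(X)\simeq\bigoplus_{w\in D/\Gamma}
\cores_{k_w/k}\bigl(M(X_{\Theta_w,G})_{k_w}\bigr)[\ell(w)].
\]
\end{lem}

\begin{proof}
Over $F_{\sep}$, the Bruhat decomposition says that the $G$-orbits in $X\times X$
are the varieties $O_w$ of pairs of parabolic subgroups $(P,Q)$ in relative
position $w\in D$. For such a pair, $(P\cap Q)R_u(P)$ is a parabolic subgroup of
type $\Theta_w$ (see \cite[Proposition 4.4]{BT}, \cite[\S2.8]{Carter}). This
defines an equivariant, hence flat, morphism $f_w\colon O_w\to X_{\Theta_w,G}$.
The construction is canonical, so $\Gamma$ permutes the pairs $(O_w,f_w)$ as it
permutes $D$, and $(O_w,f_w)$ is defined over $k_w$.

A point of $(X_{\Theta_w,G})_{k_w}$ determines $P$ over its residue field. The
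fibre of $f_w$ at this point is homogeneous under the split unipotent group
$R_u(P)$, hence is an affine space \cite[Theorem 5]{Ros}. Its dimension is that
of $R_u(P)/(R_u(P)\cap Q)$, namely the number of roots $\beta>0$ such that
$w^{-1}\beta<0$ and neither $\beta$ nor $w^{-1}\beta$ lies in the span of $I$.
The last condition is automatic because $w$ is minimal in its double coset, so
this dimension is $\ell(w)$.

Listing the $\Gamma$-orbits of strata by increasing dimension, we obtain a
filtration of $X\times X$ by closed $k$-subvarieties. Its successive differences
are the $k_w$-varieties $O_w$, for $w\in D/\Gamma$, regarded over $k$. It remains
to apply the cellular decomposition theorem (\cite[Theorem 7.2]{CGM},
\cite[Theorem 66.2]{EKM}): if the successive differences of a closed filtration
of a smooth projective variety are flat over smooth projective varieties $Y_i$,
with all fibres affine spaces of dimension $d_i$, then its motive is
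$\bigoplus M(Y_i)[d_i]$.
\end{proof}

For example, two points of a quadric $X$ of dimension $n\geq3$ are equal, or span
a line of $X$, or are not orthogonal. Accordingly
$M(X)^{\otimes2}\simeq M(X)\oplus M(Z)[1]\oplus M(X)[n]$, where $Z$ is the
variety of pointed lines of $X$.

\begin{theorem}\label{general}
Let $G$ and $G'$ be $\ast$-equivalent semisimple groups and let
$\Theta_0\subset\Delta$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $M(X_{\Theta,G})\simeq M(X_{\Theta,G'})$ for every
$\Theta\supset\Theta_0$;
\item[(ii)] $X_{\Theta,G}$ and $X_{\Theta,G'}$ are $p$-equivalent for every
$\Theta\supset\Theta_0$.
\end{enumerate}
In particular, taking $\Theta_0=\emptyset$, motivic equivalence modulo $p$
coincides with upper equivalence.
\end{theorem}

\begin{proof}
If $\alpha\colon M(Y)\to M(X)$ is an isomorphism, then
$\varepsilon_X\circ\alpha\neq0$, so a scalar multiple of $\alpha$ has
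multiplicity $1$. The same holds for $\alpha^{-1}$. Thus (i) implies (ii).

Assume (ii). We argue by descending induction on $\Theta\supset\Theta_0$, so
suppose that $M(X_{\Psi,G})\simeq M(X_{\Psi,G'})$ for all $\Psi\supsetneq\Theta$
(an empty assumption if $\Theta=\Delta$). Put $X=X_{\Theta,G}$. In Lemma
\ref{square}, the term $w=1$ is $M(X)$. More generally, a term with
$\Theta_w=\Theta$ is $M(\Spec k_w)[\ell(w)]\otimes M(X)$, where $\Spec k_w$ is
regarded as a $k$-variety. Hence $M(X)$ satisfies \eqref{quadratic} with
\[
A=\bigoplus_{\substack{w\in D/\Gamma\\ w\neq1,\ \Theta_w=\Theta}}
M(\Spec k_w)[\ell(w)],
\qquad
B=\bigoplus_{\substack{w\in D/\Gamma\\ \Theta_w\supsetneq\Theta}}
\cores_{k_w/k}\bigl(M(X_{\Theta_w,G})_{k_w}\bigr)[\ell(w)].
\]
We have $h(A)>0$, since $\ell(w)>0$ for $w\neq1$. Replacing $G$ by $G'$ does not
change $A$, and by the induction hypothesis it does not change the isomorphism
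class of $B$. Proposition \ref{roots} gives
$M(X_{\Theta,G})\simeq M(X_{\Theta,G'})$.
\end{proof}

Let us compare this with the earlier proofs. The one in \cite{DC,DC2} rests on
Karpenko's structure theorem \cite{upper,outer}, which describes the
indecomposable summands as shifted upper motives. It treats isotropic varieties
by passing to Levi subgroups, and then descends from a function field. De Clercq
and Qu\'eguiner-Mathieu \cite{DQ} start from the same structure theorem, classify
motives by their Tate traces over field extensions, and compute these traces from
the decompositions of \cite{CGM,Brosnan}. The device of looking at a summand of
least hook comes from these papers, and \cite{DQ} also has a version relative to
$\Theta_0$ for inner groups.

What is different above is the quadratic equation, thanks to which the
indecomposable summands never have to be identified. The structure theorem, the
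passage to Levi subgroups and the descent all disappear. So does the $p$-inner
hypothesis, which the structure theorem requires \cite[Example 3.3]{outer}. The
case of $p'$-inner, $p$-consistent groups was previously obtained in \cite{DKQ}
by means of A-upper motives.

\section{The criterion by higher Tits $p$-indices}

By a theorem of Vishik \cite[Theorem 4.18]{Vishik}, the motive of a quadric of
given dimension determines, and is determined by, its Witt indices over all field
extensions. The invariant which plays this role for a semisimple group was
introduced in \cite{DC}, and is defined as follows.

Call a projective variety \emph{$p$-isotropic} if it has a $0$-cycle of degree
prime to $p$. Let $K/F$ be a field extension. An $F$-embedding
$F_{\sep}\to K_{\sep}$ identifies the diagrams of $G_K$ and $G'_K$ with $\Delta$.
A subset $\Theta$ is $\ast$-invariant over $K$ exactly when $F_\Theta$ is mapped
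into $K$, and then $X_{\Theta,G_K}=(X_{\Theta,G})_K$. The \emph{Tits $p$-index}
of $G_K$ records the invariant subsets $\Theta$ for which this variety is
$p$-isotropic; they are said to be \emph{shaded}. The groups $G$ and $G'$ have
the same \emph{higher Tits $p$-indices} if $G_K$ and $G'_K$ have the same shaded
subsets for every $K/F$. This does not depend on the embeddings, since the
identification of the diagrams is Galois equivariant.

\begin{theorem}\label{tits}
For $\ast$-equivalent semisimple groups $G$ and $G'$, motivic equivalence modulo
$p$ holds exactly when $G$ and $G'$ have the same higher Tits $p$-indices.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be projective homogeneous $k$-varieties. A correspondence of
multiplicity $1$ preserves the degree modulo $p$ of $0$-cycles over any
extension. So if $Y$ dominates $X$, then $X_K$ is $p$-isotropic whenever $Y_K$
is. Conversely, if this implication holds for $K=k(Y)$, then $X_{k(Y)}$ has a
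$0$-cycle of degree $1$ modulo $p$, and its closure in $Y\times X$ is a
correspondence of multiplicity $1$. Thus $X$ and $Y$ are $p$-equivalent if and
only if they are $p$-isotropic over the same extensions of $k$.

Equality of the higher Tits $p$-indices says that, for every $\Theta$, the
varieties $X_{\Theta,G}$ and $X_{\Theta,G'}$ are $p$-isotropic over the same
extensions of $F_\Theta$. It is therefore the same as upper equivalence, and
Theorem \ref{general} concludes the proof.
\end{proof}

\section{Standard motives of Weil restrictions of type $B_2$}\label{weil}

This section is not used above. It shows why Definition \ref{def} is stated over
the fields $F_\Theta$: with standard motives, the ``only if'' part of
\cite[Theorem 3.3]{DC} fails for some groups of outer type. Here $p=2$.

\begin{prop}
There are $\ast$-equivalent $2$-inner groups over $\mathbb Q$ whose standard
motives of each type are isomorphic, but whose higher Tits $2$-indices differ
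under every identification of the Dynkin diagrams.
\end{prop}

\begin{proof}
Let $L=\mathbb Q(\sqrt2)$, and denote conjugation over $\mathbb Q$ by a bar.
Consider the quaternion $L$-algebra ramified exactly at the two real places, at
$3$, and at one of the two primes above $7$. Let $\rho$ be its norm form and $C$
its conic; note that $\rho\not\simeq\bar\rho$. Put
\[
q=\rho\perp\langle\sqrt2\rangle,\qquad
q'=\rho\perp\langle-\sqrt2\rangle,\qquad
\pi=\rho\otimes\langle1,\sqrt2\rangle .
\]
Over a number field, $3$-fold Pfister forms are classified by their signatures.
Hence $\pi$ and $\bar\pi$ are anisotropic and not isometric, and
$\bar\pi\simeq\rho\otimes\langle1,-\sqrt2\rangle$. In particular $q$ and $q'$ are
neighbours of $\pi$ and $\bar\pi$ respectively, and each of $\rho,\bar\rho$
divides each of $\pi,\bar\pi$.

Let $G=R_{L/\mathbb Q}\SO(q)$ and $G'=R_{L/\mathbb Q}\SO(q')$. Their diagram
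consists of two copies $\{1,2\}$ and $\{\bar1,\bar2\}$ of $B_2$, where $1$
corresponds to the quadric. Over an extension of $L$, the variety of type
$\Theta$ has a rational point if and only if the forms attached below to the
vertices of $\Theta$ are all hyperbolic. By Springer's theorem, this is also the
condition for being $2$-isotropic.
\[
\begin{array}{c|cccc}
 & 1 & 2 & \bar1 & \bar2\\ \hline
G & \pi & \rho & \bar\pi & \bar\rho\\
G' & \bar\pi & \rho & \pi & \bar\rho
\end{array}
\]

If $\Theta\neq\{1\},\{\bar1\}$, it follows that $X_{\Theta,G}$ and
$X_{\Theta,G'}$ have rational points over the same extensions $K$ of $F_\Theta$.
(When $F_\Theta=\mathbb Q$ they are Weil restrictions from $L$, so they have a
$K$-point if and only if they have a $KL$-point.) For such $\Theta$ their motives
are isomorphic: this is trivial if $\Theta=\emptyset$, and otherwise follows from
Theorem \ref{general} with $\Theta_0=\Theta$. For $\Theta=\{1\}$, Rost's
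decomposition of Pfister neighbours \cite{Rost} (see also \cite{KM}) gives
\[
M(X_{\{1\},G})\simeq R_\pi\oplus M(C)[1],\qquad
M(X_{\{1\},G'})\simeq R_{\bar\pi}\oplus M(C)[1],
\]
where $R_\pi$ is the Rost motive of $\pi$. The conjugate motives $R_\pi$ and
$R_{\bar\pi}$ have isomorphic corestrictions to $\mathbb Q$. The case
$\Theta=\{\bar1\}$ is symmetric, so all the standard motives agree.

The only other identification of the diagrams exchanges the two components. Over
the function field $L(\pi)$, the shaded vertices are $\{1\}$ for $G$ and
$\{\bar1\}$ for $G'$, which rules out the given identification. Over $L(C)$ they
are $\{1,\bar1,2\}$ for both groups, which rules out the other one.
\end{proof}

\end{document}
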